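# $p$-groups with the fewest characteristic subgroups: duality in every exponent, and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite $p$-group of exponent $p^n$ has at least $n+1$ characteristic subgroups. For odd $p$ and $n=2$, Glasby, Ribeiro and Schneider put the groups attaining this bound in bijection with certain anti-commutative algebras. We extend their duality to every $n$ and every odd $p$. For $p\ge5$ we show that the groups of nilpotency class at least $3$ are, modulo their centres, direct powers of explicit groups of Lie type. We also classify the infinite pro-$p$ analogues.

## 1. Introduction

Write $G_i=G^{p^i}$, taking the closure if $G$ is a pro-$p$ group. Since $G_{i+1}\le\Phi(G_i)$, a finite $p$-group of exponent $p^n$ has the $n+1$ distinct characteristic subgroups $G_0>\dots>G_n=1$. We call it **c-minimal** if it has no others.

An *algebra* is a nonzero free module $L$ of finite rank with an alternating bilinear product $\beta$. Its Jacobiator is
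$$J(x,y,z)=\beta(\beta(x,y),z)+\beta(\beta(y,z),x)+\beta(\beta(z,x),y).$$
Extending the terminology of [GRS], we call an algebra over $\mathbb Z/p^m$ **IAC** if $\operatorname{Aut}L$ is irreducible on $L/pL$.

### Previous results

Groups with three characteristic subgroups were introduced by Taunt [Ta], and Glasby, Pálfy and Schneider [GPS] studied the $p$-groups among them. The best general result I know is the main theorem of Glasby, Ribeiro and Schneider [GRS, Theorem 1.1]. For odd $p$ it gives a bijection between c-minimal groups of exponent $p^2$ and IAC algebras over $\mathbb F_p$, compatible with automorphisms, subalgebras, ideals and direct powers.

Related correspondences are due to Browder and Pakianathan [BP], in exponent $p^2$, and to Weigel [W], for powerful $p$-central groups with $p\ge5$. Lazard's correspondences [L1, L2] concern groups of class less than $p$ and torsion-free pro-$p$ groups, whereas our finite groups have unbounded class.

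### New results

**Theorem A.** *Let $p$ be odd and $n\ge2$. There are mutually inverse bijections $\mathcal L$ and $\mathcal G$ between the isomorphism classes of*

- *c-minimal groups of exponent $p^n$, and*
- *IAC algebras over $\mathbb Z/p^{n-1}$ satisfying $pJ=0$.*

*If $L=\mathcal L(G)$ has rank $d$, then its underlying set is $G/G_{n-1}$, and the following hold.*

*(a) There is an exact sequence $1\to(\mathbb Z/p)^{d^2}\to\operatorname{Aut}G\to\operatorname{Aut}L\to1$.*

*(b) Subalgebras of $L$ correspond to powerful subgroups of $G$ containing $G_{n-1}$.*

*(c) Under this correspondence, ideals correspond to powerfully embedded subgroups.*

*(d) Every direct power $G^{\times t}$ is c-minimal, and $\mathcal L(G^{\times t})\cong L^{\oplus t}$.*

For $n=2$ the condition $pJ=0$ is vacuous, and Theorem A is the theorem of [GRS]. For larger $n$ the condition leads to rigidity.

Let $\mathcal O=W(\mathbb F_q)$ be a finite unramified extension of $\mathbb Z_p$. A **standard** group $\mathbf G$ is a simply connected Chevalley group scheme over $\mathcal O$ with irreducible root system, or its unramified twist by a diagram automorphism. Put
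$$\mathbf G(k)=\ker\big(\mathbf G(\mathcal O)\to\mathbf G(\mathcal O/p^k)\big),\qquad \mathfrak g=\operatorname{Lie}\mathbf G,\qquad \mathfrak g_s=(\mathfrak g/p^s\mathfrak g)/\text{centre}.$$
Call $\mathbf G$ **$p$-simple** if $\mathfrak g\otimes_{\mathcal O}\overline{\mathbb F}_p$ is simple. By [Ho], this fails exactly in the following cases:

- type $A_{N-1}$ with $p\mid N$;
- types $E_6,G_2$ with $p=3$;
- types $B,C,D,E_7,F_4$ with $p=2$.

The Lie ring $\mathfrak g_s$ is free over $\mathbb Z/p^s$ if $\mathbf G$ is $p$-simple, and also if $\mathbf G$ has type $A_{N-1}$ with $p^s\mid N$.

For an algebra $M$ over $\mathbb Z/p^m$ and $k\ge1$, let $M[k]$ be the algebra over $\mathbb Z/p^{m+k-1}$ whose structure constants are $p^{k-1}$ times those of $M$.

**Theorem B.** *Let $p\ge5$, and let $G$ be c-minimal of exponent $p^n$ and class at least $3$. Define $k$ by $G'=G_k$, and put $s=n-2k$. Then $s\ge1$ and*
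$$G/Z(G)\cong\mathcal G(\mathfrak g_s[k])^{\times t}$$
*for some $t\ge1$ and some standard $\mathbf G$, where either*

*(i) $\mathbf G$ is $p$-simple, in which case $G/Z(G)\cong(\mathbf G(k)/\mathbf G(n))^{\times t}$; or*

*(ii) $\mathbf G$ is $\mathrm{SL}_N$ or $\mathrm{SU}_N$, and $p^s\mid N$.*

*Conversely, for all $k,s,t\ge1$, every case of (i) occurs, as does every case of (ii) with $p^{s+k}\mid N$.*

Example 12 shows that the whole centre must be factored out.

**Theorem C.** *Let $p$ be any prime and $G$ an infinite finitely generated pro-$p$ group. If $p=2$, assume that $G$ is not virtually abelian. The following are equivalent.*

1. *Every nontrivial closed characteristic subgroup of $G$ is one of the $G_i$.*
2. *$G\cong\mathbb Z_p^d$, or $G\cong\mathbf G(k)^{\times t}$ for a $p$-simple standard group $\mathbf G$ and some $k,t\ge1$.*

To my knowledge, Theorem A for $n\ge3$ and Theorems B and C are new. We do not treat finite $2$-groups. We also do not decide whether case B(ii) occurs when $p^{s+k}\nmid N$.

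## 2. Finite uniform groups

In §§2–4, $p$ is odd. Group commutators are written $(x,y)=x^{-1}y^{-1}xy$, and $P_1\ge P_2\ge\cdots$ is the lower $p$-central series.

A finite $p$-group $G=\langle x_1,\dots,x_d\rangle$ is powerful if $G'\le G_1$. In that case the following hold [DDMS, Chapter 2]:

- $G_i=P_{i+1}$ is the set of $p^i$-th powers, and $\Phi(G_i)=G_{i+1}$;
- $x\mapsto x^{p^i}$ induces an epimorphism $G/G_1\to G_i/G_{i+1}$;
- $G=\langle x_1\rangle\cdots\langle x_d\rangle$.

Call $G$ **uniform of length $n$** and rank $d\ge1$ if it is powerful, $G_n=1$, and $|G_i:G_{i+1}|=p^d$ for $i<n$. Each element is then $x_1^{a_1}\cdots x_d^{a_d}$ for unique $a_i\in\mathbb Z/p^n$.

**Lemma 1.** *A finite $p$-group $G$ of exponent $p^n>1$ is c-minimal if and only if it is uniform of length $n$ and $\operatorname{Aut}G$ is irreducible on $G/G_1$.*

*Proof.* If $G$ is c-minimal, then $\Phi(G)=G_1$. So $G$ is powerful, $G/G_1$ is irreducible, and the equivariant epimorphisms $G/G_1\to G_i/G_{i+1}$ are isomorphisms for $i<n$.

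Conversely, let $C\ne1$ be characteristic, and take $i$ maximal with $C\le G_i$. Irreducibility gives $CG_{i+1}=G_i$. Since $G_{i+1}=\Phi(G_i)$, we get $C=G_i$. ∎

Let $Q$ be uniform of length $m$, and put $V=Q/Q_1$. A *uniform extension* of $Q$ is a uniform group $G$ of length $m+1$ with an identification $G/G_m=Q$. The $p^m$-th power map identifies $V$ with the central subgroup $G_m$, so $G$ has a class $[G]\in H^2(Q,V)$.

For an alternating bilinear map $\gamma\colon V\times V\to V$, let $[\gamma]\in H^2(Q,V)$ be the class of the cocycle $\frac12\gamma(\bar x,\bar y)$.

**Lemma 2.** *The map $\gamma\mapsto[\gamma]$ is injective. The classes of any two uniform extensions of $Q$ differ by some $[\gamma]$.*

*Proof.* Choose minimal generators $x_i$ of $Q$ and words $w_{ij}$ with $(x_i,x_j)=w_{ij}^p$ for $i<j$. In any central extension of $Q$ by $V$, choose lifts $\tilde x_i$ and put
$$u_i=\tilde x_i^{p^m},\qquad u_{ij}=(\tilde x_i,\tilde x_j)\,w_{ij}(\tilde x)^{-p}.$$
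These elements of $V$ do not depend on the lifts, and they are additive in the extension class.

If they all vanish, the $\tilde x_i$ generate a powerful group of order at most $p^{md}=|Q|$, so the extension splits. Hence they determine the class.

A uniform extension has $u_i=\bar x_i$. The class $[\gamma]$ has $u_i=0$ and $u_{ij}=\gamma(\bar x_i,\bar x_j)$. Both assertions follow. ∎

## 3. The correspondence

**Theorem 3.** *Let $p$ be odd and $n\ge2$. To each algebra $L$ over $\mathbb Z/p^{n-1}$ with $pJ=0$ one can attach a uniform group $G=\mathcal G(L)$ of length $n$, with $G/G_{n-1}=L$ as sets, so that:*

1. *every uniform group of length $n$ is isomorphic to some $\mathcal G(L)$;*
2. *a map $L\to L'$ is induced by an isomorphism $\mathcal G(L)\to\mathcal G(L')$ if and only if it is an algebra isomorphism.*

For $p\ge5$ this should be regarded as a form of Weigel's correspondence. For $p=3$, substituting $p\beta$ into the Baker–Campbell–Hausdorff series fails: the associator has cubic term $-p^2J/6$, which need not vanish modulo $p^n$. We instead evaluate the series in a free Lie algebra and project linearly. This works for all odd $p$.

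### 3.1. The free object

Let $\Lambda=\mathbb Z_p^d$ have basis $e_1,\dots,e_d$. Let $\mathfrak f\supset\Lambda$ be the $p$-adic completion of the free Lie $\mathbb Z_p$-algebra on this basis.

The degree $m$ part of the Baker–Campbell–Hausdorff series becomes a $\mathbb Z_p$-combination of Lie monomials after multiplication by $p^{\lfloor(m-1)/(p-1)\rfloor}$ [Bo, II §8]. Consequently, in
$$a\circ b=p^{-1}\mathrm{BCH}(pa,pb)=a+b+\tfrac p2[a,b]+\tfrac{p^2}{12}\big([a,[a,b]]+[b,[b,a]]\big)+\cdots,$$
the nonlinear coefficients lie in $p\mathbb Z_p$, those of degree at least $4$ lie in $p^2\mathbb Z_p$, and the coefficients tend to zero. Thus $(\mathfrak f,\circ)$ is a group, in which the $r$-th power of $a$ is $ra$.

Let $\mathfrak a$ be a closed ideal of $\mathfrak f$. If $a\equiv a'$ and $b\equiv b'$ modulo $\mathfrak a$, then
$$a\circ b-a'\circ b'\equiv(a-a')+(b-b')\pmod{p\mathfrak a}.\tag{1}$$
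If $[a,b]\in\mathfrak a$, then
$$(a,b)\equiv p[a,b]\pmod{p^2\mathfrak a}.\tag{2}$$
Indeed, the conjugate $a^b=\exp(-p\operatorname{ad}b)\,a$ is congruent to $a+p[a,b]$ modulo $p^2\mathfrak a$, because $p^r/r!\in p^2\mathbb Z_p$ for $r\ge2$. Now compare $(-a)\circ a^b$ with $(-a)\circ a$ using (1). Both formulas also hold inside any closed subalgebra of $\mathfrak f$.

### 3.2. Construction of $\mathcal G(L)$

Write $L=\Lambda/p^{n-1}\Lambda$ and lift its product to an alternating product $\beta$ on $\Lambda$. The condition $pJ=0$ says that $\Lambda/p^{n-2}\Lambda$ is a Lie ring. Choose a continuous linear map $\pi\colon\mathfrak f\to\Lambda$ such that
$$\pi|_\Lambda=\mathrm{id},\qquad \pi[x,y]=\beta(x,y)\ \ (x,y\in\Lambda),\qquad \pi\bmod p^{n-2}\text{ is a Lie homomorphism}.\tag{3}$$
Such a map exists: the homogeneous components of $\mathfrak f$ are free modules, so the evaluation homomorphism to $\Lambda/p^{n-2}\Lambda$ can be lifted degree by degree.

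Define $\mathcal G(L)$ to be the set $\Lambda/p^n\Lambda$ with multiplication
$$x*y=\pi(x\circ y).$$

To see that this is a group, put
$$K=\ker\pi,\qquad I=K\oplus p^{n-2}\Lambda,\qquad \Gamma=\Lambda+p\mathfrak f=\Lambda\oplus pK.$$
By (3), $I$ is an ideal of $\mathfrak f$. Also $\Gamma$ is a subgroup of $(\mathfrak f,\circ)$. For $a,b\in\Gamma$, the elements $a-\pi a$ and $b-\pi b$ lie in $pK\subseteq pI$. By (1),
$$a\circ b-\pi a\circ\pi b\in K+p^2I.$$
Hence $\pi(a\circ b)\equiv\pi a*\pi b\pmod{p^n}$. So $\mathcal G(L)$ is a homomorphic image of $\Gamma$, and is therefore a group. The kernel is
$$D=p^n\Lambda\oplus pK\subseteq pI.$$

In $G=\mathcal G(L)$, powers are scalar multiples. Apply (2) in the closed subalgebra generated by $x,y\in\Lambda$, and then apply (3). This gives, in $G$,
$$(x,y)=p\big(\beta(x,y)+pu\big),\tag{4}$$
where $u$ is a linear combination of $\beta(x,y)$ and its iterated $\beta$-products with $x$ and $y$. It follows that $G_i=p^i\Lambda/p^n\Lambda$ and that $G$ is uniform of length $n$.

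The quotient $G/G_j$ is $\Lambda/p^j\Lambda$ with the same formula for multiplication. Thus
$$G/G_j=\mathcal G(L/p^{j-1}L)\qquad(2\le j\le n).\tag{5}$$
Since the nonlinear coefficients of $\circ$ are divisible by $p$, the multiplication on $G/G_{n-1}=L$ is obtained simply by substituting $\beta$ for the bracket in $\circ$. Call this group $L^\circ$. It depends only on the module $L$ and on $\beta\bmod p^{n-2}$.

**Lemma 4.** *Construct $G$ from $(\beta,\pi)$ and $\tilde G$ from $(\tilde\beta,\tilde\pi)$ on the same $\Lambda$, where $\tilde\beta=\beta+p^{n-2}\gamma$. Then, as uniform extensions of $L^\circ$,*
$$[\tilde G]-[G]=[\gamma\bmod p].$$

*Proof.* By (3), $\tilde\pi\equiv\pi\pmod{p^{n-2}}$. So terms of degree at least $4$ make no contribution to the difference of the two multiplications modulo $p^n$. That difference has the form
$$p^{n-1}\big(\tfrac12\gamma(\bar x,\bar y)+\sigma(\bar x,\bar y)\big),$$
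where $\sigma\colon V\times V\to V$ comes from the cubic term and $V=\Lambda/p\Lambda$.

The function $\sigma$ is symmetric and vanishes on linearly dependent pairs. It is a cocycle because both multiplications are associative. It therefore defines an abelian extension of $V$ of exponent $p$, which splits. So $\sigma$ is a coboundary. ∎

Taking $\gamma\equiv0\pmod p$ shows that $\mathcal G(L)$ is independent of the choices made, up to an isomorphism inducing the identity on $L$. In particular, every algebra isomorphism lifts to a group isomorphism.

### 3.3. The Jacobi identity is the obstruction to extension

**Lemma 5.** *If $Q=\mathcal G(L)$, of length $n\ge2$, has a uniform extension $E$, then $L$ is a Lie algebra.*

*Proof.* Let $F$ be the free group on $x_1,\dots,x_d$. Define $\psi\colon F\to\Gamma$ by $x_i\mapsto e_i$, and put $R=\psi^{-1}(D)$, so that $F/R=Q$. Choose $w_{ij}\in F$ with
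$$r_{ij}=(x_i,x_j)\,w_{ij}^{-p}\in R.$$
Fix distinct $i,j,l$, and put
$$c=(r_{ij},x_l)(r_{jl},x_i)(r_{li},x_j).$$

*Step 1: $c\in R^p[R,F,F]$.* Work in the finite $p$-group $Y=F/R^p[R,F,F]$, and put $\mathrm{gr}_m=P_m(Y)/P_{m+1}(Y)$. As $p$ is odd, $\bigoplus\mathrm{gr}_m$ is a Lie algebra over $\mathbb F_p[\tau]$, generated in degree one, where $\tau$ is induced by taking $p$-th powers [L2, II.1.2].

The class of $r_{ij}$ in $\mathrm{gr}_2$ is $[\bar x_i,\bar x_j]-\tau\bar w_{ij}$. Let $B$ be the span of all these classes. The relations of $Y$ give $\tau B=0$ and $[[B,\mathrm{gr}_1],\mathrm{gr}_1]=0$. Therefore
$$\mathrm{gr}_2=\tau\,\mathrm{gr}_1+B,\qquad \mathrm{gr}_3=\tau^2\mathrm{gr}_1+[B,\mathrm{gr}_1],\qquad \mathrm{gr}_m=\tau^{m-1}\mathrm{gr}_1\quad(m\ge4).$$
By the Jacobi identity, the class of $c$ in $\mathrm{gr}_3$ lies in $\tau\,\mathrm{gr}_2=\tau^2\mathrm{gr}_1$. Successive approximation along the central series $P_m(Y)$ now gives $c=x_1^{a_1}\cdots x_d^{a_d}$ in $Y$, for some integers $a_1,\dots,a_d$.

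Lift $F\to Q$ to an epimorphism $F\to E$. It sends $R$ into a central subgroup of exponent $p$, so it factors through $Y$ and kills $c$. Uniqueness of normal forms in $E$ shows that $p^{n+1}$ divides all of $a_1,\dots,a_d$. Since $F^{p^n}\le R$, we conclude that $c=1$ in $Y$.

*Step 2: evaluation in $\Gamma$.* By (1), the set $\tilde D=p^2K+p^3I$ is a subgroup of $\Gamma$. It contains $pD$, and hence $\psi(R^p)$. Since $\psi(R)\subseteq pI$, formula (2) gives $\psi([R,F,F])\subseteq p^3I$. Thus $\psi(c)\in\tilde D$, and
$$\pi\psi(c)\in p^{n+1}\Lambda.\tag{6}$$

On the other hand, $\psi(r_{ij})\equiv p[e_i,e_j]-p\psi(w_{ij})\pmod{p^2\mathfrak f}$, and $\psi(w_{ij})\in\Lambda\oplus pK$. So, in $\mathfrak f=\Lambda\oplus K$, the $K$-component of $\psi(r_{ij})$ is congruent to $p([e_i,e_j]-\beta(e_i,e_j))$ modulo $p^2K$. Its $\Lambda$-component lies in $p^n\Lambda\subseteq p^2I$. Hence
$$\psi(r_{ij})\equiv p\big([e_i,e_j]-\beta(e_i,e_j)\big)\pmod{p^2I}.$$
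Using (1), (2) and the Jacobi identity in $\mathfrak f$, we obtain
$$\psi(c)\equiv-p^2\sum_{\rm cyclic}[\beta(e_i,e_j),e_l]\pmod{p^3I}.$$
Applying $\pi$ and comparing with (6) gives $J(e_i,e_j,e_l)\equiv0\pmod{p^{n-1}}$. ∎

### 3.4. Proof of Theorem 3

We use induction on $n$.

(1) Let $G$ be uniform of length $n$. We first find an algebra $L$ over $\mathbb Z/p^{n-1}$ with $pJ=0$ and $G/G_{n-1}\cong L^\circ$.

For $n=2$, take $L$ abelian. For $n\ge3$, induction gives $G/G_{n-1}\cong\mathcal G(L_0)$, and $L_0$ is a Lie algebra by Lemma 5. Any alternating lift $L$ of $L_0$ to $\mathbb Z/p^{n-1}$ then works, by (5).

By Lemma 2, $[G]-[\mathcal G(L)]=[\gamma]$ for some $\gamma$. Lift $\gamma$ to an alternating product on $\Lambda$, and replace $\beta$ by $\beta+p^{n-2}\gamma$. This preserves the condition $pJ=0$, and by Lemma 4 the resulting group is isomorphic to $G$.

(2) We have seen that algebra isomorphisms lift. Conversely, let $\theta\colon L^\circ\to L'^\circ$ be induced by an isomorphism $\mathcal G(L)\to\mathcal G(L')$. We claim that $\theta$ is linear and preserves products modulo $p^{n-2}$.

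This is clear for $n=2$. For $n\ge3$, the map $\theta\bmod p^{n-2}$ is an algebra isomorphism by induction. Any linear lift $\phi\colon L\to L'$ of it is a group isomorphism $L^\circ\to L'^\circ$. Therefore
$$\phi^{-1}\theta(x)=x\circ h(x)=x+h(x)$$
for a homomorphism $h$ from $L^\circ$ to its central subgroup $p^{n-2}L$. This homomorphism factors through $L/pL$, so it is linear. The claim follows.

Identify the modules $L$ and $L'$ by $\theta$. Their products then differ by some $p^{n-2}\gamma$, and the two groups are equivalent uniform extensions of $L^\circ$. Lemmas 4 and 2 give $\gamma\equiv0\pmod p$. So $\theta$ is an algebra isomorphism. ∎

## 4. Proof of Theorem A

Theorem 3 puts a canonical algebra structure $L=\mathcal L(G)$ on $G/G_{n-1}$ for every uniform $G$ of length $n$. It also shows that $\operatorname{Aut}G\to\operatorname{Aut}L$ is surjective. The two automorphism groups therefore have the same image on $G/G_1=L/pL$, and Lemma 1 gives the bijection.

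**(a)** The kernel consists of the maps $x\mapsto xh(x)$ with $h\in\operatorname{Hom}(G/G_1,G_{n-1})\cong(\mathbb Z/p)^{d^2}$.

**(b), (c)** The $p$-th power map induces an injection $L\to G$. By (4), the preimage of the commutator $(x,y)$ is $c(x,y)=\beta(x,y)+pu$.

A subalgebra $S$ is a subgroup of $L^\circ$ and satisfies $c(S,S)\subseteq S$. So its preimage $H$ in $G$ is powerful. If $S$ is an ideal, then $c(S,L)\subseteq S$, so $[H,G]\le H^p$; that is, $H$ is powerfully embedded.

Conversely, let $H\ge G_{n-1}$ be powerful (respectively, powerfully embedded), with image $S$ in $L$. Every element of $H^p$ is the $p$-th power of an element of $H$. Hence $c(S,S)\subseteq S$ (respectively, $c(S,L)\subseteq S$).

Let $T$ be the subalgebra (respectively, ideal) generated by $S$. Modulo $pT$, the operation $\circ$ on $T$ is addition, and $c$ agrees with $\beta$ on $T\times T$ (respectively, on $T\times L$). Thus $S+pT$ is a subalgebra (respectively, an ideal), so it equals $T$. As $pT\le\Phi(T,\circ)$, it follows that $S=T$.

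**(d)** For a direct sum, define $\pi$ componentwise, after projecting to the free Lie algebras on the summands. This gives $\mathcal G(L^{\oplus t})=G^{\times t}$.

The module $L/pL$ is irreducible and nontrivial for $\operatorname{Aut}L$; when $d=1$, use the automorphism $-1$. Its $t$ copies are therefore non-isomorphic irreducible modules for $(\operatorname{Aut}L)^t$, and $S_t$ permutes them transitively. So $L^{\oplus t}$ is IAC. ∎

**Proposition 6.** *The non-abelian c-minimal groups of exponent $p^n$ are precisely the groups $G=\mathcal G(M[k])$, where*

- *$1\le k<n$, and $M$ is an IAC algebra over $\mathbb Z/p^{n-k}$ with $M/pM$ non-abelian;*
- *$M/p^sM$ is a Lie algebra if $s=n-2k\ge1$.*

*Such a group has $G'=G_k$, $Z(G)=G_{n-k}$ and class $\lceil n/k\rceil$. If $s\ge1$, then $G/Z(G)\cong\mathcal G((M/p^sM)[k])$.*

*Proof.* Write $\beta=p^{k-1}\mu$ with $\mu\not\equiv0\pmod p$. The product $\mu$ is defined modulo $p^{n-k}$, and it defines $M$. The group $\operatorname{Aut}M[k]$ is the full preimage of $\operatorname{Aut}M$ in $\mathrm{GL}_d(\mathbb Z/p^{n-1})$, and $J_\beta=p^{2k-2}J_\mu$. So the first assertion follows from Theorem A.

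By (4), $(p^ix,y)\equiv p^{i+k}\mu(x,y)\pmod{p^{i+k+1}}$ in $G$. Since $[G_i,G]$ is characteristic, it equals $G_{i+k}$. This determines $G'$, the class, and the characteristic subgroup $Z(G)$. The last assertion is (5). ∎

## 5. Rigidity

Put $\mathbb F=\overline{\mathbb F}_p$.

**Lemma 7.** *Let $\mathbf G$ be standard. Suppose that $p\ge5$, or that $p$ is any prime and $\mathbf G$ is $p$-simple. Then $\mathbf G(\mathcal O)\wr S_t$ is irreducible on the $\mathbb F_p$-space $\mathfrak g_1^{\oplus t}$.*

*Proof.* Let $q=p^f$. The Lie algebra $\mathfrak g_1\otimes_{\mathbb F_q}\mathbb F$ is simple, so it is an irreducible $\mathbf G_{\mathbb F}$-module. Its highest weight is the highest root $\vartheta$, which is $p$-restricted under our hypotheses.

Thus $\mathfrak g_1\otimes_{\mathbb F_p}\mathbb F$ is the sum of the irreducible modules with highest weights $p^i\vartheta$, for $0\le i<f$. These weights are distinct and $q$-restricted. By Steinberg's restriction theorem [St, §13], the modules remain irreducible and pairwise non-isomorphic for $\mathbf G(\mathbb F_q)$. The Galois group permutes them transitively, so $\mathfrak g_1$ is irreducible over $\mathbb F_p$.

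Finally, $\mathbf G(\mathcal O)$ maps onto $\mathbf G(\mathbb F_q)$, and direct powers are handled as in Theorem A(d). ∎

Assume $p\ge5$ until the end of the proof of Theorem B. A *classical* simple Lie algebra $\mathfrak s$ over $\mathbb F$ is a Chevalley algebra of any irreducible type modulo its centre. It is graded by the root lattice. Let $(a_{ij})$ be its Cartan matrix.

Let $R$ be $\mathbb F[\varepsilon]/(\varepsilon^2)$ or $W(\mathbb F)/p^j$. A *graded lift* of $\mathfrak s$ is a Lie algebra that is free over $R$, is graded by the root lattice, and reduces to $\mathfrak s$ with its grading.

**Lemma 8.** *In a graded lift, the Chevalley generators have homogeneous lifts $e_i,f_i$ such that, with $h_i=[e_i,f_i]$,*
$$[e_i,f_j]=0\ (i\ne j),\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j,\quad [h_i,h_j]=0.$$

*Proof.* Choose homogeneous lifts. Root components are free of rank one, so each $h_i$ acts on them by scalars. Rescale $f_i$ so that $[h_i,e_i]=2e_i$. Then $[h_i,h_i]=0$ forces $[h_i,f_i]=-2f_i$.

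Let $i\ne j$ and $m=-a_{ij}\le3$. The grading gives $[f_i,e_j]=0$ and $(\operatorname{ad}e_i)^{m+1}e_j=0$. The element $(\operatorname{ad}e_i)^me_j$ is nonzero in $\mathfrak s$, so it generates its root component. If $[h_i,e_j]=ae_j$, then
$$0=[f_i,(\operatorname{ad}e_i)^{m+1}e_j]=-(m+1)(a+m)(\operatorname{ad}e_i)^me_j.$$
As $m+1$ is a unit, $a=-m$. The argument for $f_j$ is symmetric, and $[h_i,h_j]=0$ follows. ∎

Rigidity of classical Lie algebras goes back to Rudakov [R]. We prove the exact form needed, including $\mathfrak{psl}_N$, using the diagonal subalgebra argument of [Hu, §14.2].

**Lemma 9.** *$H^2(\mathfrak s,\mathfrak s)=0$. The same holds for direct sums of classical simple Lie algebras.*

*Proof.* A coroot $\delta^\vee$ acts on cochains of degree $\lambda$ by $\langle\lambda,\delta^\vee\rangle$, and it acts trivially on cohomology. So a degree $\lambda$ occurring in $H^2$ has all these integers divisible by $p$. Also $\lambda=\alpha+\alpha'+\alpha''$, where each summand is a root or zero, and $\alpha,\alpha'$ are not the same root.

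Suppose $\lambda\ne0$. Some long root $\delta$ then has $\langle\lambda,\delta^\vee\rangle\ge p$. But $\langle\eta,\delta^\vee\rangle\le1$ for every root $\eta\ne\delta$. This forces $p=5$ and $\lambda=2\delta+\eta$, with $\eta$ a root and $\langle\eta,\delta^\vee\rangle=1$. Then $\langle\lambda,\eta^\vee\rangle\in\{4,6,8\}$, a contradiction.

A cocycle of degree zero defines a graded lift $\mathfrak m$ over $R=\mathbb F[\varepsilon]/(\varepsilon^2)$. Let $\mathfrak m'=\mathfrak s\otimes R$, and choose generators in both as in Lemma 8. Let $\mathfrak d\subseteq\mathfrak m\oplus\mathfrak m'$ be the subalgebra generated by the pairs $(e_i,e_i')$ and $(f_i,f_i')$. It maps onto both summands, by Nakayama's lemma.

The relations of Lemma 8 give $\mathfrak d$ the usual triangular decomposition. In particular, its component at the first simple root is $R(e_1,e_1')$. Every nonzero ideal of $\mathfrak m$ contains $\varepsilon\mathfrak m$, since $\mathfrak s$ is simple. But $(\varepsilon e_1,0)\notin\mathfrak d$. So the ideal $\mathfrak d\cap\mathfrak m$ is zero, and similarly $\mathfrak d\cap\mathfrak m'=0$.

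Thus $\mathfrak d$ is the graph of an isomorphism which is the identity modulo $\varepsilon$. The cocycle is therefore a coboundary.

The assertion for direct sums follows from the Künneth formula, since the summands are perfect and centreless. ∎

**Proposition 10.** *Let $\mathfrak m$ be a Lie algebra, free over $\mathbb Z/p^s$, whose reduction $\bar{\mathfrak m}=\mathfrak m/p\mathfrak m$ is non-abelian and IAC. Then $\mathfrak m\cong\mathfrak g_s^{\oplus t}$, where $\mathbf G$ is either $p$-simple or of type $A_{N-1}$ with $p^s\mid N$.*

*Proof.* *Step 1: the reduction.* We use two facts about *sandwich elements*, that is, elements $c$ with $(\operatorname{ad}c)^2=0$; see [PS, §§2.3, 3.1]. Over $\mathbb F$, their span is a nilpotent subalgebra. By Premet's theorem, a simple Lie algebra without nonzero sandwich elements is classical.

By [GRS, Theorem 1.2(a)], $\bar{\mathfrak m}\cong\mathfrak a^{\oplus t}$ with $\mathfrak a$ simple. The span of the sandwich elements in $\bar{\mathfrak m}\otimes\mathbb F$ is stable under the Galois group and under $\operatorname{Aut}\bar{\mathfrak m}$. It therefore descends to an invariant subspace of $\bar{\mathfrak m}$. This subspace is nilpotent, hence proper, hence zero.

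Let $\mathbb F_q$ be the centroid of $\mathfrak a$. Then $\mathfrak a\otimes_{\mathbb F_q}\mathbb F$ is a simple direct summand of $\bar{\mathfrak m}\otimes\mathbb F$, so it is classical. Every form of a classical algebra over a finite field is split or a diagram twist [Se, IV.6]. Hence $\mathfrak a\cong\mathfrak g_1$ for a standard $\mathbf G$.

*Step 2: uniqueness of lifts.* Lemma 9 gives $H^2(\bar{\mathfrak m},\bar{\mathfrak m})=0$. Two Lie products over $\mathbb Z/p^{j+1}$ that lift $\bar{\mathfrak m}$ and agree modulo $p^j$, where $j\ge1$, differ by $p^j$ times a $2$-cocycle. This cocycle is a coboundary, so a map of the form $1+p^j\phi$ identifies the two products.

By induction, $\bar{\mathfrak m}$ has at most one Lie lift to each $\mathbb Z/p^j$, up to isomorphism. This proves the proposition unless $\mathbf G$ has type $A_{N-1}$ and $1\le v<s$, where $v=v_p(N)$.

*Step 3: that case is impossible.* Put $R=W(\mathbb F)/p^{v+1}$. By Step 2, the reduction of $\mathfrak m\otimes R$ modulo $p^v$ is a direct sum of copies of $\mathfrak{psl}_N(R/p^v)$. Lift this decomposition to a decomposition of $R$-modules. Restrict the product to one summand, and project back to that summand.

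The resulting product $\mu$ satisfies the Jacobi identity, because the omitted terms are divisible by $p^{2v}=0$.

Lift the root grading to the underlying module of this summand. Write $\mu=\mu_0+p^v\gamma$, where $\mu_0$ has degree zero and $\gamma$ has no component of degree zero. The degree zero part of $J_\mu=0$ is $J_{\mu_0}=0$. So $\mu_0$ defines a graded lift of $\mathfrak{psl}_N(\mathbb F)$.

The degree zero component of this lift has rank $N-2$. By Lemma 8, the Cartan matrix of $A_{N-1}$ is the matrix of values of $N-1$ linear forms on $N-1$ elements of this component. Its determinant $N$ therefore vanishes in $R$. This contradicts $v_p(N)=v$. ∎

**Proof of Theorem B.** Write $G=\mathcal G(M[k])$ as in Proposition 6. Class at least $3$ means that $s=n-2k\ge1$. Proposition 10 gives $M/p^sM\cong\mathfrak g_s^{\oplus t}$. Hence $G/Z(G)\cong\mathcal G(\mathfrak g_s[k])^{\times t}$, with $\mathbf G$ as in (i) or (ii).

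In case (i), construct $\mathcal G(\mathfrak g_s[k])$ using $\Lambda=\mathfrak g$, the product $\beta=p^{k-1}[\ ,\ ]$, and the evaluation homomorphism as $\pi$. The map $x\mapsto\exp(p^kx)$ identifies this group with $\mathbf G(k)/\mathbf G(s+2k)$.

For the converse, take $M=\mathfrak g_{s+k}^{\oplus t}$. It is IAC by Lemma 7, so Proposition 6 applies. ∎

The next result extends the three-generator classification in exponent $p^2$ from [GPS] to all exponents.

**Corollary 11.** *For odd $p$ and $n\ge2$ there are exactly $n$ c-minimal groups of rank $3$ and exponent $p^n$. They are $(\mathbb Z/p^n)^3$ and the groups $\mathbf G(k)/\mathbf G(n+k)$, where $1\le k<n$ and $\mathbf G=\mathrm{SL}_2$ over $\mathbb Z_p$.*

*Proof.* The only abelian example is $(\mathbb Z/p^n)^3$. Otherwise, take $M$ as in Proposition 6. By irreducibility and Nakayama's lemma, its invariant submodules are the $p^iM$. Hence its product $\mu$ has image spanning $M$. The values of $J$ span a cyclic invariant submodule, so $J=0$.

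It follows that $\mu(x,y)=A(x\times y)$ for an invertible symmetric matrix $A$. A change of basis replaces $A$ by $\det(g)\,g^{-1}Ag^{-T}$. Over $\mathbb Z/p^{n-k}$, invertible symmetric matrices are classified up to congruence by their determinants modulo squares. So $A$ is congruent to the scalar matrix $\det A$, and a further scalar change of basis makes $A=1$.

Thus $M$ is unique for each $k$. By Lemma 7 it is $\mathfrak{sl}_2(\mathbb Z/p^{n-k})$. ∎

**Example 12 (sharpness).** Let $p$ be odd and $k,s\ge1$. Choose $\omega\in\mathbb F_4\setminus\mathbb F_2$ and $\lambda\in\mathbb F_{16}\setminus\mathbb F_4$. Define $\varphi$ on $\mathbb F_{16}^\times$ by
$$\varphi(\omega^{\pm1})=\pm1,\qquad\varphi(\lambda^{\pm1})=\pm p^s,\qquad\varphi=0\text{ elsewhere}.$$
Let $M$ be free over $\mathbb Z/p^{s+k}$ on symbols $e_u$, for $u\in\mathbb F_{16}^\times$, with product $\mu(e_u,e_v)=\varphi(v/u)e_{u+v}$, where $e_0=0$.

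The maps $e_u\mapsto e_{cu}$ for $c\in\mathbb F_{16}^\times$, and $e_u\mapsto\chi(u)e_u$ for additive characters $\chi\colon\mathbb F_{16}\to\{\pm1\}$, are automorphisms. They generate the irreducible monomial group $\mathrm{AGL}(1,16)$, as in the affine examples of [GPS]. So $M$ is IAC.

Modulo $p^s$, the algebra $M$ is the sum of five copies of the cross-product Lie algebra. However, for $v=\lambda\omega^2$,
$$J(e_1,e_\omega,e_v)\equiv p^se_{\omega^2+v}\not\equiv0\pmod{p^{s+1}}.$$
Thus $G=\mathcal G(M[k])$ is c-minimal of class at least $3$, and $M/p^{s+1}M$ is not a Lie algebra. By (5) and Theorem 3, no quotient of $G$ by a characteristic subgroup smaller than $Z(G)$ has the form in Theorem B.

## 6. Proof of Theorem C

Here $p$ is any prime.

**(2) implies (1).** The case of $\mathbb Z_p^d$ is clear. Let $\mathbf G$ be $p$-simple. We have $\mathbf G(j)/\mathbf G(j+1)\cong\mathfrak g_1$ and
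$$\Phi(\mathbf G(j))=\mathbf G(j+1)\qquad(j\ge1).\tag{7}$$
If $p^j>2$, this holds because the $p$-th power map identifies successive congruence quotients from level $j$ on. If $p^j=2$, it holds because $\mathfrak g_1$ is perfect, so that commutators generate $\mathbf G(2)/\mathbf G(3)$.

Lemma 7 and the argument of Lemma 1 show that the nontrivial closed characteristic subgroups of $G=\mathbf G(k)^{\times t}$ are the groups $\mathbf G(k+i)^{\times t}$.

Some $x\in\mathbf G(k)$ has $x^p\notin\mathbf G(k+2)$. For $p^k=2$ this follows from (7), since the Frattini subgroup of a pro-$2$ group is generated by squares. Then $x^{p^i}\notin\mathbf G(k+i+1)$ for all $i$. Hence $G_i=\mathbf G(k+i)^{\times t}$.

**(1) implies (2).** *Step 1: a Lie lattice.* Induction on $i$ gives $G_i=P_{i+1}$ and $\Phi(G_i)=G_{i+1}$, because
$$G_{i+1}\le\Phi(G_i)\le P_{i+2}<G_i$$
and $P_{i+2}$ is open and characteristic.

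The group $U=G_1$ satisfies $U'\le P_4=G_3\le U^{p^2}$, so it is powerful. Its torsion elements form a finite characteristic subgroup, which must be trivial. Hence $U$ is a uniform pro-$p$ group [DDMS, Theorems 4.5 and 4.20].

Let $\Lambda$ be the Lie lattice of $U$, and let $A$ be the image of $\operatorname{Aut}G$ in $\operatorname{Aut}\Lambda$. The group $A$ is irreducible on $\Lambda/p\Lambda=G_1/G_2$. Consequently it is irreducible on $\Lambda\otimes\mathbb Q_p$, and its only invariant lattices are the $p^j\Lambda$.

If $\Lambda$ is abelian, then $p$ is odd by hypothesis. So $G$ is itself powerful, and hence uniform by the same argument. Its Lie lattice is abelian, so $G\cong\mathbb Z_p^d$.

Otherwise, irreducibility shows that $\Lambda\otimes\mathbb Q_p$ is perfect and has zero radical. Let $\mathbf H$ be the identity component of its automorphism group. This is an adjoint semisimple group over $\mathbb Q_p$.

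*Step 2: a reductive model.* We use the following facts from Bruhat–Tits theory [Ti, §§2–3]. The compact group $\operatorname{Aut}\Lambda$ fixes a point of the building of $\mathbf H$. The parahoric group scheme $\mathcal H$ at this point is a smooth affine $\mathbb Z_p$-model of $\mathbf H$ with connected fibres. The action of $\operatorname{Aut}\Lambda$ extends to $\mathcal H$, and the special fibre of $\mathcal H$ contains a nontrivial torus.

The lattice $\mathfrak h=\operatorname{Lie}\mathcal H$ is $A$-invariant, so it is some $p^j\Lambda$. Hence $A$ is irreducible on $\mathfrak h/p\mathfrak h$. The Lie algebra of the unipotent radical of the special fibre is a proper invariant subspace, so it vanishes. Thus $\mathcal H$ is reductive, and hence an adjoint semisimple group scheme.

Such a scheme over $\mathbb Z_p$ is a product of Weil restrictions of adjoint quotients of standard groups ([C, §§6.4, 7.2], with Lang's theorem). By irreducibility, $A$ permutes the factors transitively. So there are $t$ isomorphic factors, coming from one standard group $\mathbf G$.

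The Lie algebra of the simply connected cover has nonzero invariant image in $\mathfrak h/p\mathfrak h$, so it maps onto it. The covering is therefore étale. This excludes every failure of $p$-simplicity except $G_2$ with $p=3$ and $F_4$ with $p=2$. In those two cases the short root spaces generate a proper nonzero ideal, defined over $\mathbb F_p$ and invariant under $\operatorname{Aut}\mathcal H$, which is also impossible.

Hence $\mathbf G$ is $p$-simple. Since the covering is étale, the congruence subgroups of $\mathcal H(\mathbb Z_p)$ are $\mathcal H(k)\cong\mathbf G(k)^{\times t}$ for $k\ge1$.

*Step 3: identifying $G$.* The closed characteristic subgroup $C_G(U)$ meets $U$ trivially, so it is finite and hence trivial. Conjugation therefore embeds $G$ in $\operatorname{Aut}\Lambda\le\operatorname{Aut}\mathcal H$, with image normalised by $A$.

Since $[G,G_1]\le G_2$, the group $G$ acts trivially on $\mathfrak h/p\mathfrak h$. It then acts trivially on the special fibre, whose adjoint representation is faithful. The outer automorphism scheme of $\mathcal H$ is étale [C, §7.1], so $G\le\mathcal H(1)$.

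Take $k$ maximal with $G\le\mathcal H(k)$. The image of $G$ in $\mathcal H(k)/\mathcal H(k+1)\cong\mathfrak h/p\mathfrak h$ is nonzero and $A$-invariant, so it is everything. By (7), $G=\mathcal H(k)\cong\mathbf G(k)^{\times t}$. ∎
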